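\documentclass[a4paper, 12pt]{article}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ofr}{{\mathfrak o}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HIw}{{\mathcal H}}
\newcommand{\VV}{\mathcal V}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{On the distinction of representations attached to characters of
the Iwahori-Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HH$ be a split, simply connected, simple group over a
non-archimedean local field $F$, and let $E$ be the unramified quadratic
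extension of $F$. Broussous determined which discrete series
representations of $\HH(E)$ with a one-dimensional space of Iwahori-fixed
vectors are $\HH(F)$-distinguished. We give a short algebraic proof of his
theorem. It applies to every degree $1$ character of the Iwahori-Hecke
algebra, square integrable or not: distinction fails exactly when the
character takes different values at the two ends of an edge labelled $4$
in the affine Coxeter graph.
\end{abstract}

\tableofcontents

\bigskip

\section{Introduction}

This article is concerned with distinguished representations of $p$-adic
Galois symmetric spaces. Its purpose is to give a simpler proof of the main
theorem of \cite{Br1}. As there, invariant linear forms are viewed as
functions on the chambers of a Bruhat-Tits building. Instead of producing
these functions by integration, we write them down.

The setting is that of {\it loc. cit.} The extension $E/F$ of
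non-archimedean local fields is quadratic and unramified, with no
restriction on the characteristic or on the residue characteristic. The
$F$-group $\HH$ is simple, split and simply connected. We put $G=\HH(E)$
and $H=\HH(F)$, and call a smooth complex representation $(\pi,\VV)$ of $G$
{\it $H$-distinguished} if $\Hom_H(\VV,\CC)\neq0$. Let $I$ be an Iwahori
subgroup of $G$. The result to be proved is Theorem 1.4 of \cite{Br1},
together with its multiplicity statement.

\begin{theorem}\label{IntroMain} (Broussous; Theorem \ref{Main})
Let $(\pi,\VV)$ be an irreducible discrete series representation of $G$
with $\dim\VV^I=1$. Then $\pi$ is $H$-distinguished if, and only if, it is
the Steinberg representation or $\HH$ has type $G_2$. In that case
$\dim\Hom_H(\VV,\CC)=1$. In type $G_2$ there are exactly two such
representations $\pi$.
\end{theorem}

We deduce it from a statement in which square integrability plays no part.
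Let $(W,S)$ be the affine Coxeter system of $G$ and $(e_s)_{s\in S}$ the
standard generators of the Iwahori-Hecke algebra $\HIw$. The irreducible
representations of $G$ with $\dim\VV^I=1$ correspond to the algebra
homomorphisms $r:\HIw\lra\CC$; we write them $\pi_r$.

\begin{theorem}\label{IntroCriterion}
(Corollary \ref{Mult1} and Theorem \ref{Criterion})
For every degree $1$ character $r$ of $\HIw$ we have
$\dim\Hom_H(\pi_r,\CC)\leqslant1$. Equality holds if, and only if,
$r(e_s)=r(e_t)$ for all $s,t\in S$ such that $st$ has order $4$.
\end{theorem}

The proof runs as follows. The $H$-orbit of a chamber is determined by the
relative position of that chamber and its Galois conjugate, which is an
involution of $W$. An invariant form on $\pi_r$ thus becomes a function on
involutions, subject to a two-term recursion. This gives multiplicity at
most $1$. If $r$ differs at the ends of an edge labelled $4$, two ways of
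running the recursion give multipliers of opposite signs, and the function
vanishes. In the remaining cases a closed formula solves the recursion.
\medskip

The proof in \cite{Br1} rests on four substantial results: the transitivity
theorem of Court\`es \cite{BC}, \cite{Co}, the integrability of discrete
series coefficients over $H$ \cite{GO}, Zhang's theorem that all invariant
forms are obtained by such integrals \cite{Zh}, and Macdonald's formulas
for Poincar\'e series \cite{Mc}, which are evaluated type by type along
Borel's list of square integrable characters. None of these is used here.
Our inputs are Borel's description of Iwahori-spherical representations,
standard facts on Bruhat-Tits buildings and group schemes, and Lang's
theorem.

Several of the ideas come from earlier work. The Steinberg case, a
conjecture of Prasad, was treated in \cite{BC} and \cite{Be}; see \cite{WZ}
for other symmetric pairs. The method of propagating an invariant function
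from chamber to chamber is that of \cite{BC} and \cite{Br1}. The numbers in
Proposition \ref{Panel} were found by Court\`es, who sorts chambers by
their distance to the building of $H$. In \cite{Br2}, Broussous shows that
distinction amounts to this propagation being independent of the gallery,
settles ${\rm SL}_2$, and notes that the criterion is not effective in
higher rank. Indexing the orbits by involutions is what makes it effective
for characters. The relative position of a chamber and its image under an
involution is a classical tool \cite{RS}, \cite{GHM}; for $p$-adic
symmetric spaces in odd residue characteristic, orbits on chambers are
described in \cite{Br3} and \cite{Sh}. Finally, up to a rescaling of the
basis, our recursion expresses the Hecke module on involutions of Lusztig
and Vogan \cite{LV}, \cite{Lu1}. Our closed formula extends Lusztig's
homomorphism from that module to the sign character \cite[1.13]{Lu2}, and
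for the finite Weyl group of type $B_2$ the vanishing we use is a case of
\cite[4.2(b)]{Lu2}. We do not rely on these results.
\medskip

After the notation of \S2, we recall in \S3 the model for invariant forms.
The orbits of $H$ are described in \S4 and the recursion is derived in \S5.
Theorems \ref{IntroMain} and \ref{IntroCriterion} are proved in \S6. The
last section is a complement, not needed for these theorems: it gives a
direct proof of the results of \cite{Br1} on modules of higher dimension.

\section{Notation}

We write $\ofr_F$, $\ofr_E$ for the rings of integers and $k_F$, $k_E$ for
the residue fields, of sizes $q_o$ and $q=q_o^2$. The non-trivial element
$\theta$ of ${\rm Gal}(E/F)$ acts on $G$, with $G^\theta=H$, and on the
building $X_E$ of $G$. On $k_E$ we denote it by $z\mapsto\bar z$.
\smallskip

Fix a maximal $F$-split torus of $\HH$ and a chamber $C_o$ in its
apartment. We take for $I$ the stabilizer of $C_o$ in $G$; it is
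$\theta$-stable. Let $W$ be the affine Weyl group, $S$ the set of
reflections in the walls of $C_o$, and $l$ the length function. We write
$sw>w$ for $l(sw)>l(w)$. Each $w\in W$ has a representative $\dot w\in H$
normalizing the torus. As $\HH$ is simply connected, $G$ preserves types,
the set $\Ch$ of chambers of $X_E$ is $G/I$, and $G=\bigsqcup_w IwI$.
\smallskip

A {\it panel} is a facet of codimension $1$. It has a type $s\in S$ and
lies in $q+1$ chambers. We write $D\sim_sC$ when $D\neq C$ and these
chambers share a panel of type $s$. The {\it Weyl distance}
$\delta:\Ch\times\Ch\lra W$ is defined by $\delta(gC_o,g'C_o)=w$ if
$g^{-1}g'\in IwI$. It has the following standard properties
(\cite{AB}, Chapters 5 and 6).
\smallskip

(a) $\delta(D,C)=\delta(C,D)^{-1}$ and
$\delta(\theta C,\theta D)=\delta(C,D)$.

(b) Two pairs of chambers are $G$-conjugate if, and only if, they have the
same Weyl distance.

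(c) Let $\delta(C,D)=w$. As $C'$ runs over the chambers containing the
panel of type $s$ of $C$, the distance $\delta(C',D)$ takes the two values
$w$ and $sw$, and it takes the shorter one exactly once. The same holds on
the side of $D$, with $w$ and $ws$.
\smallskip

For $s\in S$, let $A_s$ be the panel of type $s$ of $C_o$ and $P_s$ its
stabilizer. Let $\psi_s$ be the affine root which is zero on $A_s$ and
positive on $C_o$, and let $\alpha_s$ be its gradient. Let
$x_s:\ofr_E\lra I$ be a Chevalley parametrization, defined over $F$, of the
affine root group of $\psi_s$. The chambers containing $A_s$ are indexed by
$\PP^1(k_E)$:
$$
D_\infty=C_o,\qquad D_z=x_s(z)\,\dot s\,C_o\quad(z\in k_E),
$$
where $z$ is lifted arbitrarily to $\ofr_E$. We have
$\theta D_z=D_{\bar z}$. This projective line is the flag variety of the
reductive quotient of $P_s$, so $P_s$ acts on it through
${\rm PGL}_2(k_E)$ (\cite{Ti}, \S3.5).
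\smallskip

Put $\Inv=\{w\in W\ ;\ w^2=1\}$; we call its elements involutions, $1$
included. For $u\in\Inv$ and $s\in S$ with $su>u$, define
$$
s*u=\begin{cases}su&\text{if }su=us,\\ sus&\text{if }su\neq us.\end{cases}
$$
If $w\in\Inv$ does not commute with $s$, then $sw$ and $ws$ are not
involutions, and $l(sws)=l(w)\pm2$ by the exchange condition. Hence:
\smallskip

(d) For $w\in\Inv$ and $s\in S$, the double coset $\{w,sw,ws,sws\}$
contains exactly two involutions, namely its shortest element $u$ and its
longest element $s*u$. In particular every involution $w\neq1$ has the form
$s*u$ with $l(u)<l(w)$: take $s$ such that $sw<w$.
\smallskip

The Haar measure of $G$ gives $I$ volume $1$. The algebra $\HIw$ has as a
basis the characteristic functions $e_w$ of the sets $IwI$, of volume
$q^{l(w)}$. It is generated by the $e_s$, with $(e_s+1)(e_s-q)=0$, and
$e_we_{w'}=e_{ww'}$ when lengths add. A degree $1$ character $r$ therefore
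splits $S$ into
$$
S_+=\{s\ ;\ r(e_s)=q\},\qquad S_-=\{s\ ;\ r(e_s)=-1\}.
$$
If $st$ has odd order, the braid relation forces $r(e_s)=r(e_t)$. We let
$l_\pm(w)$ be the number of letters from $S_\pm$ in a reduced word for $w$.
It does not depend on the word, since $|r(e_w)|=q^{l_+(w)}$. We say that $r$
is {\it mixed} if $S_+$ and $S_-$ are both non-empty. The two other
characters give the trivial representation ($S_+=S$) and the Steinberg
representation ($S_-=S$).

\section{Iwahori-spherical representations: invariant forms and
coefficients}

We use the following theorem of Borel (\cite{Bo} \S4, see also \cite{Ca}).
If $(\pi,\VV)$ is an irreducible smooth representation of $G$ with
$\VV^I\neq0$, then $M=\VV^I$ is a finite dimensional simple $\HIw$-module
and $\VV\simeq C_c(G/I)\otimes_{\HIw}M$; every finite dimensional simple
module occurs in this way.

\begin{proposition}\label{Model}
Let $r$ be a degree $1$ character. Then $\Hom_H(\pi_r,\CC)$ is isomorphic
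to the space of $H$-invariant functions $f:\Ch\lra\CC$ such that, for every
panel $A$, of type $s$ say,
\begin{equation}\label{Harmonic}
f\text{ is constant on }\{C\supset A\}\ \text{ if }s\in S_+,\qquad
\sum_{C\supset A}f(C)=0\ \text{ if }s\in S_-.
\end{equation}
\end{proposition}

\noi{\it Proof}. The space $C_c(G/I)$ has a basis $(1_C)_{C\in\Ch}$, and
$1_C\star e_s=\sum_{D\sim_sC}1_D$. So $\pi_r$ is its quotient by the span
of the elements $\sum_{D\sim_sC}1_D-r(e_s)1_C$. A linear form on $\pi_r$ is
then a function $f$ such that $\sum_{D\supset A}f(D)=(r(e_s)+1)f(C)$
whenever $C\supset A$. This is (\ref{Harmonic}).\fin

Let $(\pi,\VV)$ be as in Borel's theorem and let $r$ be the action of
$\HIw$ on $M$. For $m\in M$ and an $I$-fixed vector $\tilde m$ of the
contragredient, the associated coefficient is constant on each $IwI$.
Integrating it over this set gives
\begin{equation}\label{Coefficient}
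\langle\pi(g)m,\tilde m\rangle=q^{-l(w)}\langle r(e_w)m,\tilde m\rangle,
\qquad g\in IwI.
\end{equation}

\section{Orbits on chambers}

For a chamber $C$ we put
$$
\kappa(C)=\delta(C,\theta C).
$$
By (a) and (b), $\kappa$ is an $H$-invariant map from $\Ch$ to $\Inv$, and
$\kappa(C_o)=1$.

\begin{proposition}\label{Transitive}
If $\kappa(C)=\kappa(C')$, then $C'\in H.C$.
\end{proposition}

\noi{\it Proof}. By (b) there is $g\in G$ sending $(C,\theta C)$ to
$(C',\theta C')$. The element $\theta(g)$ does the same. So
$z=g^{-1}\theta(g)$ lies in the fixer $K$ of $\Omega=C\cup\theta C$, and
$z\theta(z)=1$.

The set $\Omega$ is bounded and lies in an apartment. By Bruhat-Tits
theory, $K={\mathcal G}(\ofr_E)$, where $\mathcal G$ is the unique smooth
affine $\ofr_E$-model of $\HH$ whose integral points over each unramified
extension of $E$ form the fixer of $\Omega$. The special fibre of
$\mathcal G$ is connected because $\HH$ is simply connected (\cite{Ti} 3.4.1
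and 3.5.2, \cite{BT} 4.6.32). Since $\theta\Omega=\Omega$, uniqueness shows
that $\mathcal G$ descends to $\ofr_F$. The cocycle $z$ then defines a
$\mathcal G$-torsor over $\ofr_F$. By Lang's theorem \cite{La}, a torsor
under a smooth connected group over a finite field has a rational point.
Our torsor thus has a $k_F$-point, which lifts to $\ofr_F$ by Hensel's
lemma. This means that $z=k^{-1}\theta(k)$ for some $k\in K$. Now $gk^{-1}$
is fixed by $\theta$ and sends $C$ to $C'$.\fin

\begin{proposition}\label{Panel}
Let $A$ be a panel of type $s$. There is $u\in\Inv$, with $su>u$, such that
$\kappa$ takes the value $u$ on $n$ of the chambers containing $A$ and the
value $s*u$ on the $q+1-n$ others, where
$$
n=1\ \text{ if }su\neq us,\qquad n=q_o+1\ \text{ if }su=us.
$$
\end{proposition}

\noi{\it Proof}. By (c), the distances $\delta(C,D)$, for $C\supset A$ and
$D\supset\theta A$, fill a double coset $\{w,sw,ws,sws\}$. It contains the
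involutions $\kappa(C)$, $C\supset A$. By (d) these are equal to $u$ or
$s*u$, where $u$ is the shortest element of the double coset. Fix
$C\supset A$ and $D\supset\theta A$ with $\delta(C,D)=u$.
\smallskip

Assume that $su\neq us$. By (c), changing $C$, $D$ or both changes the
distance to $su$, $us$ or $sus$. So $(C,D)$ is the only such pair. But
$(\theta D,\theta C)$ is also one, by (a). Hence $D=\theta C$ and $n=1$.
\smallskip

Assume that $su=us$. Since $us>u$, we have $u\psi_s=\psi_s$. Hence
$\dot u\,x_s(z)\,\dot u^{-1}=x_s(\lambda z)$ for some unit $\lambda$. For
$z\in k_E$ we obtain
$\delta(D_{\lambda z},\dot uD_z)=\delta(\dot sC_o,\dot u\dot sC_o)=u$, and
also $\delta(D_\infty,\dot uD_\infty)=u$. By (c), for $y,z\in\PP^1(k_E)$,
$$
\delta(D_y,\dot uD_z)=u\iff y=\lambda z.
$$
Write $(C,D)=(gC_o,g\dot uC_o)$ with $g\in G$. Then $A=gA_s$ and
$\theta(g)A_s=\theta A=g\dot uA_s$, so $\theta(g)=g\dot up$ with $p\in P_s$.
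It follows that $\theta(gD_z)=g\dot uD_{p(\bar z)}$, whence
$$
\delta\big(gD_y,\theta(gD_z)\big)=u\iff y=\iota(z),\qquad\text{where }
\iota(z)=\lambda\,p(\bar z).
$$
By (a), the condition on the left is symmetric in $y$ and $z$. So $\iota$
is an involution of $\PP^1(k_E)$, and $n$ is its number of fixed points.

Lift $\iota$ to a semilinear bijection $\sigma$ of $k_E^2$. Then $\sigma^2$
is a scalar, which commutes with $\sigma$ and so lies in $k_F^\times$. The
norm $k_E^\times\lra k_F^\times$ being onto, we may rescale $\sigma$ so that
$\sigma^2=1$. By Galois descent, the $\sigma$-stable lines correspond to
the lines in the $k_F$-plane of $\sigma$-fixed vectors. There are $q_o+1$ of
them.\fin

\begin{corollary}\label{Orbits}
The map $\kappa$ induces a bijection $H\backslash\Ch\lra\Inv$. Every pair
$(s,u)\in S\times\Inv$ with $su>u$ arises from some panel as in Proposition
\ref{Panel}.
\end{corollary}

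\noi{\it Proof}. If $\kappa(C)=u$ and $su>u$, the panel of type $s$ of $C$
gives the pair $(s,u)$. As $n<q+1$, the involution $s*u$ is also a value of
$\kappa$. So $\kappa$ is onto, by (d) and induction on the length.
Injectivity is Proposition \ref{Transitive}.\fin

\section{Multiplicities}

We introduce the two negative numbers
$$
a=-\frac{q_o+1}{q-q_o},\qquad b=-\frac1q .
$$
They are the values of $-n/(q+1-n)$ for $n=q_o+1$ and $n=1$.

\begin{proposition}\label{Recursion}
Let $r$ be a degree $1$ character. Then $\Hom_H(\pi_r,\CC)$ is isomorphic
to the space of functions $\varphi:\Inv\lra\CC$ such that, whenever $su>u$,
\begin{equation}\label{Rec}
\varphi(s*u)=\begin{cases}
\varphi(u)&\text{if }s\in S_+,\\
a\,\varphi(u)&\text{if }s\in S_-\text{ and }su=us,\\
b\,\varphi(u)&\text{if }s\in S_-\text{ and }su\neq us.
\end{cases}
\end{equation}
\end{proposition}

\noi{\it Proof}. By Corollary \ref{Orbits}, the $H$-invariant functions on
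$\Ch$ are the $\varphi\circ\kappa$. At a panel with pair $(s,u)$, condition
(\ref{Harmonic}) reads $\varphi(s*u)=\varphi(u)$ if $s\in S_+$, and
$n\varphi(u)+(q+1-n)\varphi(s*u)=0$ if $s\in S_-$. All pairs occur, and
Proposition \ref{Model} concludes.\fin

By (d), a solution of (\ref{Rec}) is determined by $\varphi(1)$.

\begin{corollary}\label{Mult1}
We have $\dim\Hom_H(\pi_r,\CC)\leqslant1$, with equality if, and only if,
(\ref{Rec}) has a solution with $\varphi(1)\neq0$.
\end{corollary}

\section{A criterion for degree $1$ characters, with application to
discrete series}

\begin{theorem}\label{Criterion}
For a degree $1$ character $r$, the following are equivalent:

(i) $\pi_r$ is $H$-distinguished;

(ii) there are no $s\in S_-$ and $t\in S_+$ such that $st$ has order $4$;

(iii) $r$ is not mixed, or $\HH$ has type $A_1$ or $G_2$.
\end{theorem}

\noi{\it Proof}. (i) $\Rightarrow$ (ii). Suppose that $s\in S_-$, $t\in S_+$
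and $st$ has order $4$. The involution $stst=tsts$ is reached from $1$ in
two ways:
$$
1\overset{s*}{\lra}s\overset{t*}{\lra}tst\overset{s*}{\lra}stst,
\qquad\qquad
1\overset{t*}{\lra}t\overset{s*}{\lra}sts\overset{t*}{\lra}tsts.
$$
In each chain the first and last steps are of the commuting kind, and the
middle one is not. The multipliers in (\ref{Rec}) are $a,1,a$ for the first
chain and $1,b,1$ for the second. Hence $a^2\varphi(1)=b\,\varphi(1)$. Since
$b<0<a^2$, we get $\varphi(1)=0$, and $\pi_r$ is not distinguished.
\smallskip

(ii) $\Rightarrow$ (iii). The Coxeter graph of $(W,S)$ is connected. If $r$
is mixed, some edge joins $S_-$ to $S_+$. Its label is neither $3$ nor $4$,
so it is $\infty$ or $6$. These labels occur only in types $A_1$ and $G_2$.
\smallskip

(iii) $\Rightarrow$ (i). The product of an element of $S_-$ and an element
of $S_+$ never has odd order. So the Coxeter relations allow us to define a
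homomorphism $\rho:W\lra W$ by $\rho(s)=s$ on $S_-$ and $\rho(s)=1$ on
$S_+$. For $w\in\Inv$, let $h(w)$ be the multiplicity of the eigenvalue
$-1$ in the linear part of $\rho(w)$. Choose $\beta\in\CC$ with $\beta^2=b$
and put
\begin{equation}\label{Formula}
\varphi(w)=a^{h(w)}\,\beta^{\,l_-(w)-h(w)} .
\end{equation}
Then $\varphi(1)=1$. To check (\ref{Rec}), we compare $u$ and $s*u$.

If $s\in S_+$, neither $l_-$ nor $h$ changes. If $s\in S_-$ and $su\neq us$,
then $l_-$ increases by $2$, and $h$ does not change because
$\rho(sus)=s\rho(u)s$. So (\ref{Rec}) holds in these two cases.

If $s\in S_-$ and $su=us$, then $l_-$ increases by $1$, and we need $h$ to
increase by $1$. Since $\rho(su)=s\rho(u)$, it is enough that the linear
part of $\rho(u)$ fix $\alpha_s$: multiplying by $s$ then changes the
eigenvalue on $\alpha_s$ from $1$ to $-1$, and changes nothing on
$\alpha_s^\perp$. Recall that $u\psi_s=\psi_s$, so the linear part of $u$
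fixes $\alpha_s$. This settles the case $S_-=S$, where $\rho(u)=u$.

Otherwise $r$ is mixed, the type is $A_1$ or $G_2$, and we claim that
$\rho(u)=1$. We may assume $u\neq1$. Being an affine involution, $u$ has a
fixed point, so its linear part is non-trivial. As this linear part fixes
$\alpha_s$, the type is $G_2$ and $u$ is the reflection in a wall whose root
is orthogonal to $\alpha_s$. Orthogonal roots of $G_2$ have different
lengths. So $u$ is conjugate to some $t\in S$ lying on the other side of
the edge labelled $6$ from $s$. As $r$ is mixed, $t\in S_+$. Hence
$\rho(u)=1$.\fin

Theorem \ref{IntroCriterion} is now proved. It remains to see which of the
characters in (iii) give discrete series representations. This is part of
Borel's classification (\cite{Bo} \S5); we include the few lines needed.

\begin{lemma}\label{Discrete}
In type $A_1$ no mixed character gives a discrete series representation. In
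type $G_2$ exactly one does, namely the one for which $S_-$ consists of the
$s$ with $\alpha_s$ long.
\end{lemma}

\noi{\it Proof}. By (\ref{Coefficient}), $\pi_r$ is square integrable if,
and only if, $\sum_wq^{\,l_+(w)-l_-(w)}$ converges. In type $A_1$ we have
$|l_+-l_-|\leqslant1$, so the series diverges.

In type $G_2$ there are two mixed characters, and $l_\pm(w)$ count the long
and the short walls separating $C_o$ from $wC_o$, in one order or the other.
Take a special vertex of $C_o$ as origin. The number of separating walls
attached to a positive root $\alpha$ is $|\alpha(w.0)|$, up to an error of
at most $1$. Let $i,j\geqslant0$ be the values of the short and the long
simple root on the dominant conjugate of $w.0$; each pair $(i,j)$ comes from
a bounded number of $w$. Summing over positive roots gives $6i+4j$ long
walls and $4i+2j$ short walls, up to bounded errors. So the series
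converges exactly when $l_-$ counts the long walls.\fin

\begin{theorem}\label{Main}
Let $\pi_r$ be a discrete series representation, $r$ being of degree $1$.
It is $H$-distinguished if, and only if, it is the Steinberg representation
or $\HH$ has type $G_2$, and then $\dim\Hom_H(\pi_r,\CC)=1$. In type $G_2$
the Steinberg representation and one other representation occur.
\end{theorem}

\noi{\it Proof}. The Steinberg representation is square integrable and the
trivial one is not. Now apply Theorem \ref{Criterion}, Lemma \ref{Discrete}
and Corollary \ref{Mult1}.\fin

\section{Modules of higher dimension}

Theorems 1.1 to 1.3 of \cite{Br1} deal with an arbitrary irreducible
Iwahori-spherical representation $(\pi,\VV)$. They too can be obtained
without \cite{BC}, \cite{GO} or \cite{Zh}. Let $(r,M)$ be the associated
$\HIw$-module and put $\tau_w=q_o^{-l(w)}r(e_w)$. The sum of the $\tau_w$ is
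the value at $1/q_o$ of Gyoja's Poincar\'e series \cite{Gy}. For a finite
Weyl group, the analogue of part (2) below is \cite[Theorem 4.2]{Lu2}.

\begin{theorem}\label{General}
(1) The restriction map $\Hom_H(\VV,\CC)\lra M^*$ is injective.

(2) Assume that $\pi$ is a discrete series representation. Then
$L=\sum_{w\in W}\tau_w$ converges absolutely, and the image of the
restriction map is $M^*\circ L$. Hence
$\dim\Hom_H(\VV,\CC)={\rm rank}\,L$, and all invariant forms are obtained by
integrating over $H$ against $I$-fixed vectors.
\end{theorem}

\noi{\it Proof}. (1) Let $\Lambda\in\Hom_H(\VV,\CC)$. The $M^*$-valued
function $f(gC_o)=\Lambda\circ\pi(g)|_M$ is $H$-invariant, and
$\sum_{D\sim_sC}f(D)=f(C)\circ r(e_s)$. Write $f=\varphi\circ\kappa$. By
Proposition \ref{Panel}, whenever $su>u$,
$$
(q+1-n)\,\varphi(s*u)=\varphi(u)\circ\big(r(e_s)+1-n\big).
$$
So $\Lambda|_M=\varphi(1)=0$ implies $f=0$. Then $\Lambda=0$, since $M$
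generates $\VV$.
\smallskip

(2) Fix a $G$-invariant Hermitian product on $\VV$. By (\ref{Coefficient}),
square integrability gives $\sum_w\|\tau_w\|^2<\infty$. The dominant
translations form a finitely generated commutative monoid on which $l$ is
additive, hence on which $\tau$ is multiplicative. For each generator
$x\neq1$, the powers $\tau_x^k=\tau_{x^k}$ tend to $0$, so they do so
geometrically. Thus $\sum\|\tau_x\|$ converges over the dominant
translations. Any $w\in W$ is $yxy'$, with $x$ a dominant translation and
$y,y'$ in the finite Weyl group. Since $\tau_{sw}=\tau_s^{\pm1}\tau_w$ and
$\tau_{ws}=\tau_w\tau_s^{\pm1}$, we have $\|\tau_w\|\leqslant c\|\tau_x\|$
for a constant $c$. So $L$ converges absolutely.

Give $H\cap I$ volume $1$ in $H$, so that $H\cap IwI$ has volume
$q_o^{l(w)}$. By (\ref{Coefficient}),
\begin{equation}\label{Cell}
\int_{H\cap IwI}\langle\pi(h)m,m'\rangle\,dh=\langle\tau_wm,m'\rangle,
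\qquad m,m'\in M.
\end{equation}
For $g\in G$ there is a finite set $Y\subset W$ such that
$IwIg\subset IwYI$ for all $w$. By (\ref{Coefficient}) again, the integral
of $|\langle\pi(hg)m,m'\rangle|$ over $H\cap IwI$ is at most a constant,
independent of $w$, times $\sum_{y\in Y}\|\tau_{wy}\|$. Therefore
$v\mapsto\int_H\langle\pi(h)v,m'\rangle\,dh$ is a well defined invariant
form on $\VV$. By (\ref{Cell}) its restriction to $M$ is
$m\mapsto\langle Lm,m'\rangle$. So the image contains $M^*\circ L$.

Conversely, let $\Lambda$ be an invariant form and $\mu=\Lambda|_M$. For
$J\subsetneq S$, the group $W_J$ generated by $J$ is finite and
$K_J=H\cap IW_JI$ is a compact group. Let $p_J$ be the operator of averaging
over $K_J$, an orthogonal projection, and put $L_J=\sum_{w\in W_J}\tau_w$.
By (\ref{Cell}), $\langle L_Jm,m\rangle={\rm vol}(K_J)\,\|p_Jm\|^2$. So
$L_Jm=0$ implies $\mu(m)=\Lambda(p_Jm)=0$. Hence $\mu=\mu_J\circ L_J$ for
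some $\mu_J\in M^*$.

We finish with the alternating sum classically used for Poincar\'e series
(\cite{Hu} \S5.12). For $J\subset S$, let $R_J$ be the sum of the $\tau_w$
such that $sw>w$ for all $s\in J$. Then $R_S=1$, and $L=L_JR_J$ for
$J\neq S$. As $W$ is infinite, the set $\{s\ ;\ sw>w\}$ is never empty, so
$\sum_{J\subset S}(-1)^{|J|}R_J=0$. We conclude that
$$
(-1)^{|S|+1}\mu=\sum_{J\neq S}(-1)^{|J|}\mu\circ R_J
=\Big(\sum_{J\neq S}(-1)^{|J|}\mu_J\Big)\circ L ,
$$
so that $\mu\in M^*\circ L$.\fin

By Proposition \ref{Transitive}, all $\theta$-stable Iwahori subgroups of
$G$ are $H$-conjugate, so any of them may replace $I$ in this theorem.

\end{document}
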